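\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\PP{\mathscr P}\def\L{\mathscr L}\def\EE{\mathscr E}
\def\d{\mathrm d}\def\e{\mathrm e}\def\Ent{\mathrm{Ent}}\def\Hel{\mathrm{Hel}}\def\id{\mathrm{id}}
\def\ts{\tilde\sigma}\def\hm{\hat\mu}\def\vv{\varepsilon}\def\<{\langle}\def\>{\rangle}
\allowdisplaybreaks

\title{\bf Log-Harnack Inequality Uniform in the Number of Particles and Propagation of Chaos for the Whole System with Common Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider mean field particle systems on the torus with non-degenerate private noise and a common noise acting on every Fourier mode. We prove a log-Harnack inequality for the empirical measure whose constant does not depend on the number $N$ of particles. This gains a factor $N$ over the known inequality, and the short time order $\e^{C/t}$ of the constant is optimal. As an application, the relative entropy of the joint law of all $N$ particles with respect to the joint law of $N$ conditional McKean-Vlasov particles is at most $C/N$ plus a multiple of the Wasserstein cost per particle between the initial laws. These laws may be mutually singular. The estimate is uniform for large times, and it holds for every smooth interaction and every positive intensity of the noises.
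\end{abstract}

\section{Introduction}

When all particles of a mean field system are exposed to the same noise, their empirical measure stays random as the number of particles grows. Its limit is the conditional distribution of a conditional McKean-Vlasov SDE, see \cite{CD}. In entropy estimates the common noise is usually frozen. We show that, when it is rich enough, using it improves these estimates by a factor equal to the number of particles.

Let $\T^d=\R^d/\mathbb Z^d$, let $\PP$ be the space of probability measures on $\T^d$, and let $\W_p$ be the $L^p$-Wasserstein distance. Functions on $\T^d$ are regarded as periodic functions. SDEs are solved in $\R^d$ and their laws are projected onto the torus. For $x=(x_1,\dots,x_N)\in(\R^d)^N$ put
$$\hm(x)=\frac1N\sum_{i=1}^N\delta_{x_i}\in\PP,\qquad |x|_N^2=\frac1N\sum_{i=1}^N|x_i|^2 .$$
For probability measures $\alpha,\beta$ we write
$$\Ent(\alpha|\beta)=\int\log\frac{\d\alpha}{\d\beta}\,\d\alpha,\qquad
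\chi^2(\alpha|\beta)=\int\frac{\d\alpha}{\d\beta}\,\d\alpha-1,$$
both being infinite unless $\alpha\ll\beta$. The Hellinger distance is given by $\Hel(\alpha,\beta)^2=\int(\sqrt{\d\alpha}-\sqrt{\d\beta})^2$. Recall that $\Hel^2\le\Ent\le\chi^2$, and that these three quantities are jointly convex and decrease under Markov kernels.

Let $W^1,W^2,\dots$ be $d_W$-dimensional Brownian motions and $B$ a cylindrical Brownian motion on $\ell^2$. They are independent of each other and of all initial values. Consider the particle system
\begin{equation}\label{PS}
\d X^{i,N}_t=b\big(X^{i,N}_t,\hm({\bf X}^N_t)\big)\d t+\sigma(X^{i,N}_t)\d W^i_t+\ts(X^{i,N}_t)\d B_t,\qquad 1\le i\le N,
\end{equation}
where ${\bf X}^N_t=(X^{1,N}_t,\dots,X^{N,N}_t)$, and the conditional McKean-Vlasov SDEs
\begin{equation}\label{MV}
\d \bar X^i_t=b(\bar X^i_t,\bar\mu_t)\d t+\sigma(\bar X^i_t)\d W^i_t+\ts(\bar X^i_t)\d B_t,\qquad \bar\mu_t=\L_{\bar X^i_t|B},
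\end{equation}
with i.i.d.\ initial values. For Lipschitz coefficients both are well-posed, and the $\bar X^i$ are i.i.d.\ given $B$. Hence $(\bar X^1_t,\dots,\bar X^N_t)$ has law $\E\bar\mu_t^{\otimes N}$.

Let $P^N_t$ be the semigroup of \eqref{PS}. Let $S^N_t(x)$ be the law of the solution at time $t$, started at $x$, after an independent uniform permutation of the labels. The kernels $S^N_t$ form a semigroup, and they act as $P^N_t$ on symmetric functions and on exchangeable laws. Knowing $S^N_t(x)$ is the same as knowing the law of the empirical measure.

Wang's log-Harnack inequality \cite{W11,Wbook}, applied to \eqref{PS}, gives
\begin{equation}\label{old1}
\Ent\big(S^N_t(x)|S^N_t(y)\big)\le \frac{CN}{t}\,\W_2(\hm(x),\hm(y))^2,\qquad t\in(0,1].
\end{equation}
Independent Brownian particles show that the factor $N$ is needed in general. Huang \cite{H} developed the coupling by change of measure for conditional McKean-Vlasov SDEs on $\R^d$, changing only the private noise. Besides log-Harnack inequalities for one particle, he proved for additive common noise that
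\begin{equation}\label{old2}
\E\,\Ent\big(\L_{(X^{1,N}_t,\dots,X^{k,N}_t)|B}\,\big|\,\bar\mu_t^{\otimes k}\big)
\le Ck\Big\{r_N+\frac1{tN}\W_2\big(\L_{{\bf X}^N_0},\bar\mu_0^{\otimes N}\big)^2\Big\}
\end{equation}
on bounded time intervals. Here $r_N$ is the dimension dependent rate of convergence of empirical measures in $\W_2^2$.

For initial laws which are already close in entropy, the method of Jabin and Wang \cite{JW} bounds the entropy of all $N$ particles by a constant. Nikolaev \cite{N} extended it to common noise. Lacker \cite{L} obtained the sharp rate $(k/N)^2$ for $k$ particles; see \cite{GGP,AL} for more general coefficients, and \cite{LL,AL} for estimates uniform in time under smallness or convexity conditions. None of these bounds tends to zero when $k=N$.

A separate line of work concerns smoothing by noise on the space of measures. Delarue and Hammersley \cite{DH} constructed a strong Feller process on the probability measures over $\R$. For \eqref{MV} on the circle with $b=0$, Marx \cite{M2} proved a gradient estimate for the semigroup of $\bar\mu_t$, at smooth positive densities and in smooth directions. These results concern measure-valued processes and give no estimate for finite particle systems.

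In this paper we assume that the common noise can produce every smooth vector field, see {\bf(A)} below. We prove that, with $c(t)=C\e^{C/t-\kappa t}$ and constants $C,\kappa>0$ independent of $N$,
\begin{align*}
\Ent\big(S^N_t(x)|S^N_t(y)\big)&\le c(t)\,\W_2(\hm(x),\hm(y))^2,\\
\Ent\big(\L_{{\bf X}^N_t}\,\big|\,\E\bar\mu_t^{\otimes N}\big)&\le \frac CN+\frac{c(t)}N\,\W_2\big(\L_{{\bf X}^N_0},\bar\mu_0^{\otimes N}\big)^2
\end{align*}
for all $t>0$ and all exchangeable initial laws. Thus the factor $N$ disappears from \eqref{old1}. After averaging over $B$, the factor $k$ disappears from \eqref{old2}, even for $k=N$. The averaging, the compactness of the state space and the order $\e^{C/t}$ cannot be dispensed with, see Section 3.

The main difficulty is that the common noise moves nearby particles in the same way, so it cannot match them one by one at a bounded cost. Matching them by the private noises has a cost of order $N$. We therefore proceed in two stages.

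First we change the common noise so that the two empirical measures come within distance $O(N^{-1/2})$ in a negative Sobolev norm, at a cost independent of $N$. For this we alternate parabolic smoothing with short transports by diffeomorphisms. The alternation is modelled on the method of Lebeau and Robbiano \cite{LR}; see \cite{LX} for the link between null controllability and the strong Feller property. Treating a regularized direction by the common noise and the remainder by the private noise is an idea of \cite{M2}. Absorbing a mean field drift into the common noise appears in \cite{M1}.

Then we show that the remaining difference costs $O(1)$ once the labels are forgotten. This rests on an identity for symmetric functions (Lemma \ref{score}), on a bound of Han and Niles-Weed \cite{HN} for permutation mixtures, and on the van der Waerden inequality for permanents.

The two stages give a Lipschitz bound in Hellinger distance and a rough bound in entropy. The following lemma will combine them.

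\begin{lem}\label{div}
Let $\alpha,\beta,\gamma$ be probability measures on a Polish space.

{\rm(1)} $\Ent(\alpha|\gamma)\le2\Ent(\alpha|\beta)+\log(1+\chi^2(\beta|\gamma))$.

{\rm(2)} Let $K$ be a Markov kernel with $\Ent(K(x)|K(y))\le A$ for all $x,y$. Then
$$\Ent(\alpha K|\beta K)\le C(1+A)\Hel(\alpha,\beta)^2$$
with a universal constant $C$. Moreover, $K$ contracts both $\Ent$ and $\Hel^2$ by the factor $1-\frac12\e^{-A}$.
\end{lem}

\begin{proof}
(1) This is a case of \cite[Lemma 2.1]{RW}. It follows from Young's inequality $\alpha(\log\frac{\d\beta}{\d\gamma})\le\Ent(\alpha|\beta)+\log\beta(\frac{\d\beta}{\d\gamma})$.

(2) Let $h=\Hel(\alpha,\beta)$, $G=\{\d\alpha>2\d\beta\}$ and $\vv=\alpha(G)$. Since $(1-2^{-1/2})^2>\frac1{12}$, we have $\vv\le12h^2$. If $\vv\ge\frac12$, convexity gives $\Ent(\alpha K|\beta K)\le A\le24Ah^2$. Otherwise $\alpha_0=\alpha(\cdot|G^c)$ satisfies $\alpha_0\le4\beta$ and $\Hel(\alpha_0,\alpha)^2\le2\vv$. By convexity,
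$$\Ent(\alpha K|\beta K)\le\chi^2(\alpha_0|\beta)+\vv A\le9\Hel(\alpha_0,\beta)^2+\vv A\le C(1+A)h^2.$$
Finally, the Bretagnolle-Huber inequality gives $\sup_{x,y,G}|K(x,G)-K(y,G)|\le1-\frac12\e^{-A}$. A Markov kernel contracts every $f$-divergence by this supremum, see \cite{DLM}.
\end{proof}

Section 2 proves the log-Harnack inequality. Section 3 applies it to the propagation of chaos and to the conditional distribution $\bar\mu_t$, and shows that the constant has the optimal order.

\section{Log-Harnack inequality}

Fix $l=d+3$ and let $\|\cdot\|_{-l}$ be the norm of $H^{-l}(\T^d)$. Since $H^l\subset C^2$, we have $\|\mu-\nu\|_{-l}\le C\W_1(\mu,\nu)$. The $C^k$-norm is the sum of the supremum norms of all derivatives of order at most $k$.

\begin{enumerate}
\item[{\bf(A)}]
(1) $\sigma:\T^d\to\R^d\otimes\R^{d_W}$ and $\ts:\T^d\to\R^d\otimes\ell^2$ are of class $C^{2d+8}$, and $\sigma\sigma^*$ is everywhere invertible.

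(2) There are an integer $m\ge2$ and a bounded linear map $J:C^m(\T^d;\R^d)\to\ell^2$ such that $\ts(z)Jv=v(z)$ for all $v$ and $z$.

(3) The map $\mu\mapsto b(\cdot,\mu)\in C^m(\T^d;\R^d)$ is Lipschitz for $\|\cdot\|_{-l}$, and for each $N$ the map $x\mapsto b(\cdot,\hm(x))\in C^m(\T^d;\R^d)$ is of class $C^2$.
\end{enumerate}

For example, let the components of $\ts$ be the elements of the real Fourier basis of $L^2(\T^d;\R^d)$, those of frequency $k$ being multiplied by $\vv(1+|k|)^{-s}$. For any $\vv>0$ and $s>\frac52d+8$, the conditions on $\ts$ hold with $m\ge s$. Condition (3) holds for $b(z,\mu)=b_0(z,\int b_1(z,z')\mu(\d z'))$ with arbitrary smooth $b_0,b_1$.

\begin{thm}\label{LH}
Assume {\bf(A)}. There exist $C,\kappa>0$ such that for all $N\ge1$, $t>0$ and $x,y\in(\T^d)^N$,
\begin{equation}\label{main}
\Ent\big(S^N_t(x)|S^N_t(y)\big)\le C\e^{C/t-\kappa t}\,\W_2(\hm(x),\hm(y))^2.
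\end{equation}
Equivalently, for every bounded measurable symmetric function $F>0$,
$$P^N_t\log F(x)\le\log P^N_tF(y)+C\e^{C/t-\kappa t}\,\W_2(\hm(x),\hm(y))^2.$$
\end{thm}

From now on $C,c$ denote positive constants which depend only on $d$ and the coefficients and may change from line to line. For $t\le1$, constant factors and powers of $1/t$ are absorbed in $\e^{C/t}$. We write $S_t=S^N_t$, and $\|\cdot\|_p$ for the norm of $L^p(\P)$, $p<\infty$. For martingale differences $\xi_i$ in a Hilbert space, the inequalities of Burkholder and Minkowski give
\begin{equation}\label{BK}
\Big\|\sum_i\xi_i\Big\|_p^2\le C_p\sum_i\|\xi_i\|_p^2,\qquad p\ge2.
\end{equation}

Put $g(\mu)=Jb(\cdot,\mu)$. Then $b(z,\mu)=\ts(z)g(\mu)$, and $g$ is bounded and Lipschitz for $\|\cdot\|_{-l}$. Consider the free equation
\begin{equation}\label{free}
\d X_s=\sigma(X_s)\d W_s+\ts(X_s)\d B_s .
\end{equation}
The \emph{free system} started at $x$ is ${\bf X}=(X^1,\dots,X^N)$, where $X^i$ solves \eqref{free} with $W=W^i$ and $X^i_0=x_i$. Its components are independent given $B$. For $t\in(0,1]$ let
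\begin{equation}\label{RR}
\EE(h)=\exp\Big\{\int_0^t\<h_s,\d B_s\>-\frac12\int_0^t|h_s|^2\d s\Big\},\qquad R=\EE\big(g(\hm({\bf X}))\big).
\end{equation}
By Girsanov's theorem, ${\bf X}$ solves \eqref{PS} on $[0,t]$ under $R\P$. Since $g$ is bounded, $\|R\|_p+\|R^{-1}\|_p\le C_p$ for every $p$, uniformly in $N$.

\subsection{The conditional heat kernel}

\begin{lem}\label{heat}
For $t\in(0,1]$, the solution of \eqref{free} started at $z$ has at time $t$ a conditional density $\Gamma_t(z,\cdot)$ given $B$. There is a random variable $\Lambda_t\ge1$ such that for all $z,z'$ and $p\ge1$,
$$\Gamma_t(z,z')\ge\Lambda_t^{-1},\qquad \|\Gamma_t(\cdot,z')\|_{C^l}+\|\Gamma_t(z,\cdot)\|_{C^1}\le\Lambda_t,\qquad\|\Lambda_t\|_p\le\e^{C_p/t}.$$
Both $\Gamma_t$ and $\Lambda_t$ depend only on $(B_s)_{s\le t}$.
\end{lem}

\begin{proof}
We remove $B$ by its stochastic flow, as in \cite{K}. Let $n=2d+6$, so that $H^n\subset C^{l+3}$. By {\bf(A)}(1) and the composition estimates in $H^n$, the map $\psi\mapsto\ts\circ(\id+\psi)$ is Lipschitz on bounded subsets of $H^n(\T^d;\R^d)$, with values in the Hilbert-Schmidt operators from $\ell^2$ to $H^n$. Solve
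$$\d\psi_s=\ts\circ(\id+\psi_s)\,\d B_s,\qquad\psi_0=0,$$
up to the exit time $T$ from a centered ball of $H^n$ on which $\|\nabla\psi\|_\infty\le\frac12$. The exponential inequality for Hilbert space valued martingales gives
\begin{equation}\label{tail}
\P(T\le\theta)\le C\e^{-c/\theta},\qquad\theta>0.
\end{equation}

For $s\le T$ the map $\Phi_s=\id+\psi_s$ is a diffeomorphism. By the It\^o-Wentzell formula, $X_s=\Phi_s(Z_s)$, where $\d Z_s=\beta_s(Z_s)\d s+\varsigma_s(Z_s)\d W_s$ and
$$\varsigma_s=(\nabla\Phi_s)^{-1}\sigma\circ\Phi_s,\qquad\beta_s=-\tfrac12(\nabla\Phi_s)^{-1}\big(\nabla^2\Phi_s:\varsigma_s\varsigma_s^*\big).$$
Given $B$, the process $Z$ is a uniformly elliptic diffusion. The coefficients of its generator are bounded in $C^{l+1}$, and those of the formal adjoint in $C^l$. These bounds and the ellipticity constant are deterministic. Hence, for $0<\theta\le T\wedge1$, the conditional transition operator $K$ of $X$ over $[0,\theta]$, its adjoint $K^*$ and its density satisfy the classical estimates
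\begin{gather}
\|Kf\|_{C^l}\le C\|f\|_{C^l},\qquad\|K^*f\|_{C^1}\le C\|f\|_{C^1},\qquad K^*1\ge C^{-1},\label{K1}\\
K(z,z')\ge\e^{-C/\theta},\qquad\|K(\cdot,z')\|_{C^l}+\|K(z,\cdot)\|_{C^1}\le\e^{C/\theta}.\label{K2}
\end{gather}
Indeed, for $Z$ the bounds \eqref{K1} follow from the Feynman-Kac formula and its spatial derivatives. The bounds \eqref{K2} follow from Aronson's two-sided Gaussian estimates \cite{Ar}, the smoothing estimates given by the Bismut-Elworthy-Li formula \cite{EL}, and the Chapman-Kolmogorov equation. None of these needs regularity in time. The change of variables $\Phi_\theta$ only affects the constants.

Now restart the construction at $T$, and so on. The successive durations are i.i.d.\ copies of $T$. They cut $[0,t]$ into ${\bf n}$ intervals, the last one being truncated, and $\Gamma_t$ is the composition of the corresponding kernels. One interval has length at least $t/{\bf n}$. Using \eqref{K2} on it and \eqref{K1} on the others, we may take $\Lambda_t=\e^{C{\bf n}/t}$.

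If ${\bf n}>2j$, at least $j$ of the first $2j$ durations are at most $t/j$. So \eqref{tail} gives $\P({\bf n}>2j)\le(4C)^j\e^{-cj^2/t}$, and
$$\E\Lambda_t^p\le\sum_{j\ge0}(4C)^j\e^{\{pC(2j+2)-cj^2\}/t}\le\e^{C_p/t}.\qedhere$$
\end{proof}

\subsection{Coupling by change of the common noise}

The first lemma reduces the distance between two regular densities by a factor $\Lambda$, at a price polynomial in $\Lambda$.

\begin{lem}\label{transport}
There is $M\ge1$ with the following property. Let $\Lambda\ge2$, $D\in(0,\sqrt d]$, and let $\mu,\nu$ be probability densities with
$$\nu\ge\Lambda^{-1},\qquad\|\nu\|_{C^1}\le\Lambda,\qquad\|\mu-\nu\|_\infty\le\Lambda D.$$
Then there is $u\in C^\infty(\T^d;\R^d)$ such that $\id+\tau u$ is a diffeomorphism for every $\tau\in[0,1]$ and, with $u_\tau=u\circ(\id+\tau u)^{-1}$,
\begin{equation}\label{uu}
\sup_{\tau\in[0,1]}\|u_\tau\|_{C^m}<\Lambda^MD,\qquad\W_1\big((\id+u)_\#\nu,\mu\big)<CD/\Lambda .
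\end{equation}
One can choose $u$ as a Borel function of $(\mu,\nu,D)$.
\end{lem}

\begin{proof}
Let $\rho_r$ be a standard nonnegative mollifier at scale $r$. The exponents $M_i$ below depend only on $d$ and $m$.

{\bf Step (i): small $D$.} Let $w=\nabla\Delta^{-1}(\nu-\mu)$. Then $\mathrm{div}\,w=\nu-\mu$, $\|w\|_{H^1}\le C\Lambda D$ and $\|w/\nu\|_{H^1}\le C\Lambda^4D$. Take $r=\Lambda^{-6}$ and $u=\rho_r*(w/\nu)$. Then
$$\|\nu u-w\|_{L^1}\le Cr\Lambda^5D=CD/\Lambda,\qquad\|u\|_{C^m}\le\Lambda^{M_1}D.$$
Put $M_2=2M_1+2$ and suppose $D\le\Lambda^{-M_2}$. Then $\|u\|_{C^m}\le\frac12$. So the maps $\Phi_\tau=\id+\tau u$ are diffeomorphisms and $\|u_\tau\|_{C^m}\le C\|u\|_{C^m}$.

Let $j=\nu u$ and let $f$ be smooth with $|\nabla f|\le1$. We have
$$\int f\,\d\big((\Phi_1)_\#\nu-\mu\big)=\int\<\nabla f,j-w\>+\int_0^1\!\!\int\<(\nabla f)\circ\Phi_\tau-\nabla f,j\>\,\d\tau .$$
By a change of variables, the last inner integral equals
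$$\int\big\<(\nabla f)\circ\Phi_\tau,\ j-(j\circ\Phi_\tau)\det\nabla\Phi_\tau\big\>.$$
Its absolute value is at most $C\|u\|_{C^1}\|j\|_{C^1}\le C\Lambda^{2M_1+1}D^2\le CD/\Lambda$. Kantorovich duality gives \eqref{uu}.

{\bf Step (ii): $D>\Lambda^{-M_2}$.} By the existence of optimal maps on the torus \cite{CE,Mc}, there is a periodic function $\varphi$ such that $\frac12|z|^2+\varphi(z)$ is convex and $(\id+\nabla\varphi)_\#\nu=\mu$. Convexity and periodicity imply $|\nabla\varphi|\le C$. They also imply that $I+\nabla^2\varphi$ is a nonnegative matrix valued measure on $\T^d$ whose trace has mass $d$. Hence $\|\nabla\varphi\|_{BV}\le C$.

Take $r=\Lambda^{-M_2-2}$ and $u=(1-r)\rho_r*\nabla\varphi$. Then
$$\W_1\big((\id+u)_\#\nu,\mu\big)\le\Lambda\|u-\nabla\varphi\|_{L^1}\le C\Lambda r\le CD/\Lambda .$$
Moreover, $I+\tau\nabla u\ge rI$ and $\|u\|_{C^m}\le Cr^{-m}$. So $\id+\tau u$ is a diffeomorphism, and the chain rule gives $\|u_\tau\|_{C^m}\le\Lambda^{M_3}<\Lambda^{M_2+M_3}D$.

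Finally, the requirements on $u$ define an open subset of the separable space $C^\infty$. Taking the first admissible element of a fixed dense sequence gives a Borel choice.
\end{proof}

By a \emph{control} we mean a bounded $C^m(\T^d;\R^d)$-valued process $v$ which is progressively measurable for the filtration of $B$. Let $X^z$ solve \eqref{free} from $z$, and let $Y^z$ solve
\begin{equation}\label{ctrl}
\d Y_s=v_s(Y_s)\d s+\sigma(Y_s)\d W_s+\ts(Y_s)\d B_s,\qquad Y_0=z.
\end{equation}
For $\mu,\nu\in\PP$ write $\mu_s=\int\L_{X^z_s|B}\,\mu(\d z)$ and $\nu_s=\int\L_{Y^z_s|B}\,\nu(\d z)$. The point of the next lemma is that the constants do not depend on $\vv$.

\begin{lem}\label{control}
Let $t\in(0,1]$, $\vv>0$, $\mu,\nu\in\PP$ and $D=\W_1(\mu,\nu)$. There is a control $v$ such that
\begin{gather}
\Big\|\Big(\int_0^t\|v_s\|_{C^m}^2\d s\Big)^{1/2}\Big\|_8\le\e^{C/t}D,\qquad\|\W_1(\mu_t,\nu_t)\|_8\le\vv D,\label{C1}\\
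\sup_{s\le t}\|X^z_s-Y^{z'}_s\|_8\le C|z-z'|+\e^{C/t}D,\qquad z,z'\in\R^d.\label{C2}
\end{gather}
\end{lem}

\begin{proof}
When $v=0$, the BDG and Gronwall inequalities give $\|X^z_s-Y^{z'}_s\|_p\le C_p|z-z'|$ for $s\le1$. We integrate this against an optimal coupling of $\mu$ and $\nu$, lifted to $\R^d$. Minkowski's inequality yields
\begin{equation}\label{stab}
\|\W_1(\mu_s,\nu_s)\|_p\le C_p\W_1(\mu,\nu)\quad\text{if }v=0\text{ on }[0,s].
\end{equation}

{\bf Step (i): a short transport.} Let $u$ be smooth and such that all $\id+\tau u$, $\tau\in[0,1]$, are diffeomorphisms. Put $\delta=\sup_\tau\|u_\tau\|_{C^m}$. On an interval $I=[s_0,s_0+\theta]\subset[0,t]$ set
$$\tau=\frac{s-s_0}{\theta},\qquad v_s=\theta^{-1}u_\tau,\qquad\Psi_s=\id+(1-\tau)u_\tau,\qquad\bar Y_s=\Psi_s(Y_s).$$
Outside $I$ set $v_s=0$ and $\bar Y_s=Y_s$. Then $|\bar Y-Y|\le\delta$. The process $\bar Y$ jumps by $u(Y_{s_0})$ at $s_0$ and is continuous elsewhere.

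Differentiating the identity $\Psi_s\circ(\id+\tau u)=\id+u$ in $s$ gives $\partial_s\Psi_s+(\nabla\Psi_s)v_s=0$. So the terms of order $\theta^{-1}$ cancel in It\^o's formula. Apart from the jump,
\begin{equation}\label{Ybar}
\d\bar Y_s=e^0_s\d s+\{\sigma(\bar Y_s)+e^1_s\}\d W_s+\{\ts(\bar Y_s)+e^2_s\}\d B_s,\qquad|e^k_s|\le C\delta1_I(s).
\end{equation}
If $X_{s_0}=z$ and $Y_{s_0}=z'$, it follows that $\|X_t-Y_t\|_8\le C|z-z'-u(z')|+C\delta\sqrt\theta$. Arguing as for \eqref{stab}, we obtain
\begin{equation}\label{imp}
\E\big[\W_1(\mu_t,\nu_t)^8\,\big|\,(B_s)_{s\le s_0}\big]^{1/8}\le C\W_1\big(\mu_{s_0},(\id+u)_\#\nu_{s_0}\big)+C\delta\sqrt\theta .
\end{equation}
Here $u$ may depend on $(B_s)_{s\le s_0}$.

{\bf Step (ii): one block.} If $D=0$ take $v=0$. Otherwise let $\Lambda\ge2$, $s_0=t/2$ and $\theta=\frac t2\Lambda^{-2M-2}$. On $G=\{\Lambda_{t/2}\le\Lambda\}$, Lemma \ref{heat} shows that $\mu_{s_0},\nu_{s_0}$ satisfy the hypotheses of Lemma \ref{transport} with this $D$. Use the resulting $u$ in Step (i), and use $u=0$ on $G^c$. By \eqref{uu}, \eqref{stab} with $p=16$, \eqref{imp} and Markov's inequality,
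$$\|\W_1(\mu_t,\nu_t)\|_8\le CD/\Lambda+CD\,\P(G^c)^{1/16}\le\e^{C_0/t}D/\Lambda .$$
Choose $\Lambda=\e^{(C_0+1)/t}$. We have found a control with
\begin{equation}\label{block}
\|\W_1(\mu_t,\nu_t)\|_8\le\e^{-1/t}D,\qquad\delta+\Big(\int_0^t\|v_s\|^2_{C^m}\d s\Big)^{1/2}\le\e^{C_1/t}D\quad\text{a.s.}
\end{equation}
It depends measurably on $(\mu,\nu)$.

{\bf Step (iii): iteration.} Let $t_j=\frac t{j(j+1)}$, so that $\sum_{j\ge1}t_j=t$. Apply Step (ii), conditionally on the past of $B$, on consecutive intervals of lengths $t_1,\dots,t_n$. Put $v=0$ afterwards. This $v$ is bounded, since $n$ is finite and $\W_1\le\sqrt d$.

Let $D_j$ be the value of $\W_1(\mu_s,\nu_s)$ at $s=t_1+\dots+t_{j-1}$. By \eqref{block}, $\|D_j\|_8\le\e^{-(j^3-j)/(3t)}D$. Therefore
\begin{equation}\label{sum}
\sum_{j=1}^n\e^{C_1/t_j}\|D_j\|_8\le D\sum_{j\ge1}\exp\Big\{\frac{3C_1j(j+1)-(j^3-j)}{3t}\Big\}\le\e^{C/t}D,
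\end{equation}
uniformly in $n$. This gives the first bound in \eqref{C1}. By \eqref{stab}, $\|\W_1(\mu_t,\nu_t)\|_8\le C\|D_{n+1}\|_8$, so the second holds for large $n$.

Finally, define $\bar Y$ on each block as in Step (i), and let $\delta_j$ be the value of $\delta$ on block $j$. The jumps of $\bar Y$ have total size at most $\sum_j\delta_j$, and \eqref{Ybar} holds on each block. One application of the BDG and Gronwall inequalities on $[0,t]$ gives
$$\sup_{s\le t}\|X^z_s-Y^{z'}_s\|_8\le C|z-z'|+C\sum_j\|\delta_j\|_8 .$$
Now \eqref{C2} follows from \eqref{block} and \eqref{sum}.
\end{proof}

\begin{prp}\label{couple}
Let $t\in(0,1]$ and $x,y\in(\R^d)^N$. There are processes ${\bf X},{\bf Y}$ and probability measures $\P_1,\P_2$ such that, on $[0,t]$, ${\bf X}$ solves \eqref{PS} from $x$ under $\P_1$ and ${\bf Y}$ solves \eqref{PS} from $y$ under $\P_2$. Moreover,
$$\Ent(\P_1|\P_2)+N\E_{\P_1}\|\hm({\bf X}_t)-\hm({\bf Y}_t)\|_{-l}^2+\big(\E_{\P_1}|{\bf X}_t-{\bf Y}_t|_N^4\big)^{1/2}\le\e^{C/t}|x-y|_N^2 .$$
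\end{prp}

\begin{proof}
Apply Lemma \ref{control} with $\mu=\hm(x)$, $\nu=\hm(y)$ and $\vv=N^{-1/2}$. Note that $D\le|x-y|_N$. Let ${\bf X}$ be the free system started at $x$, and let $Y^i$ solve \eqref{ctrl} from $y_i$ with $W=W^i$. Set
$$\P_1=R\P,\qquad\P_2=\EE\big(g(\hm({\bf Y}))-Jv\big)\P .$$
Girsanov's theorem gives the assertion on the equations, as well as
$$\Ent(\P_1|\P_2)=\frac12\E_{\P_1}\int_0^t\big|g(\hm({\bf X}_s))-g(\hm({\bf Y}_s))+Jv_s\big|^2\d s .$$
By \eqref{C2},
\begin{equation}\label{XY}
\big\||{\bf X}_s-{\bf Y}_s|_N\big\|_8^2\le\frac1N\sum_i\|X^i_s-Y^i_s\|_8^2\le\e^{C/t}|x-y|_N^2,\qquad s\le t.
\end{equation}
We have $\E_{\P_1}|\xi|\le C\|\xi\|_2$ for every random variable $\xi$. So \eqref{C1} and \eqref{XY} bound the first and third terms.

For the second term, write
$$\hm({\bf X}_t)-\hm({\bf Y}_t)=\mu_t-\nu_t+\frac1N\sum_i\xi_i,$$
where $\xi_i$ is $\delta_{X^i_t}-\delta_{Y^i_t}$ minus its conditional $\P$-expectation given $B$. The control depends only on $B$, so under $\P$ the $\xi_i$ are conditionally independent and centered. Their norms in $L^4(\P;H^{-l})$ are at most $C\|X^i_t-Y^i_t\|_4$. By \eqref{BK}, \eqref{C1} and \eqref{XY}, the norm of the left side in $L^4(\P;H^{-l})$ is at most $\e^{C/t}N^{-1/2}|x-y|_N$. This bounds the second term.
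\end{proof}

\subsection{Forgetting the labels}

In the next two lemmas, $f_1,\dots,f_N$ are probability densities on $\T^d$ with values in $[\Lambda^{-1},\Lambda]$. The vector $Z=(Z_1,\dots,Z_N)$ has independent components with these densities. A bar denotes the average over the index $i$.

If each $f_i$ is perturbed in a direction $h_i$, the logarithmic derivative of the law of $Z$ is $\sum_i(h_i/f_i)(Z_i)$, which has size $\sqrt N$. Against symmetric functions, only $\bar h$ contributes at this order.

\begin{lem}\label{score}
Let $h_1,\dots,h_N$ be bounded functions with zero integral, and put
$$V=\sum_j\frac{\bar h}{f_j}(Z_j)+\frac1N\sum_{i\ne j}\frac{h_i}{f_i}(Z_i)\Big(1-\frac{f_i}{f_j}(Z_j)\Big).$$
Then $\sum_i\E[F(Z)\frac{h_i}{f_i}(Z_i)]=\E[F(Z)V]$ for all bounded measurable symmetric $F$, and
$$\|V\|_4^2\le C\Lambda^6\Big\{N\|\bar h\|_\infty^2+\frac1N\sum_i\|h_i\|_\infty^2\Big\}.$$
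\end{lem}

\begin{proof}
For $i\ne j$, exchanging the variables $z_i$ and $z_j$ gives
$$\E\Big[F(Z)\frac{h_i}{f_i}(Z_i)\frac{f_i}{f_j}(Z_j)\Big]=\int F(z)h_i(z_i)f_i(z_j)\prod_{k\ne i,j}f_k(z_k)\,\d z=\E\Big[F(Z)\frac{h_i}{f_j}(Z_j)\Big].$$
Write $a_{ij}=\E[F(Z)\frac{h_i}{f_j}(Z_j)]$ for all $i,j$. Then
$$\E[F(Z)V]=\frac1N\sum_{i,j}a_{ij}+\frac1N\sum_{i\ne j}(a_{ii}-a_{ij})=\sum_ia_{ii}.$$

The first sum in $V$ has independent centered terms bounded by $\Lambda\|\bar h\|_\infty$, so \eqref{BK} applies to it. In the second sum, the term with indices $i,j$ is bounded by $\Lambda^3\|h_i\|_\infty$ and is centered in each of its two variables. For the part $i<j$, apply \eqref{BK} to the sum over $j$ and then to each inner sum over $i$. The part $i>j$ is treated in the same way.
\end{proof}

\begin{lem}\label{perm}
Let $f_1',\dots,f_N'$ also be probability densities with values in $[\Lambda^{-1},\Lambda]$. Let $\pi$ and $\pi'$ be the symmetrizations of the densities $\prod_if_i(z_i)$ and $\prod_if'_i(z_i)$. Then
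$$\Big\|\log^+\frac{\pi}{\pi'}(Z)\Big\|_2\le C\Lambda^{10}\big(1+N\vv^2\big),\qquad\vv=\|\bar f-\bar f'\|_\infty .$$
\end{lem}

\begin{proof}
Write $\pi=L\,\bar f^{\otimes N}$ and $\pi'=L'\,(\bar f')^{\otimes N}$, so that
\begin{equation}\label{three}
\log\frac\pi{\pi'}(Z)=\log L(Z)+\sum_j\log\frac{\bar f}{\bar f'}(Z_j)-\log L'(Z).
\end{equation}

{\bf Step (i): the first two terms.} The main theorem of \cite{HN} implies
$$1+\chi^2(\pi|\bar f^{\otimes N})\le(1+\Delta)^{1+\Delta},\qquad\Delta=\max_{i,j}\chi^2(f_i|f_j).$$
(The exponent there is one plus the $\chi^2$-capacity of the family, and this capacity is at most $\Delta$.) Here $1+\Delta\le\Lambda^2$. Since $L$ is symmetric, the left side is $\E L(Z)$. Thus $\P(\log L(Z)>2\Lambda^3+s)\le\e^{-s}$, and $\|\log^+L(Z)\|_2\le C\Lambda^3$.

The middle term of \eqref{three} has mean $N\Ent(\bar f|\bar f')\le N\Lambda\vv^2$ and variance at most $N\Lambda^2\vv^2$. Its $L^2$-norm is at most $2\Lambda(1+N\vv^2)$.

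{\bf Step (ii): the last term.} We have $L'(Z)=\mathrm{per}(Q)/N!$, where $Q_{ij}=(f'_i/\bar f')(Z_j)\in[\Lambda^{-2},\Lambda^2]$. Every column of $Q$ has average $1$. Let $1+\delta_i$ be the average of row $i$, so that $\sum_i\delta_i=0$.

We use matrix scaling, as in \cite{LSW}. By Sinkhorn's theorem \cite{Si}, $Q_{ij}=r_iQ^*_{ij}s_j$ with $r_i,s_j>0$ and $Q^*/N$ doubly stochastic. The van der Waerden inequality, proved in \cite{Eg,Fa}, states that $\mathrm{per}(Q^*/N)\ge N!/N^N$. Hence $L'(Z)\ge\prod_ir_i\prod_js_j$. For any matrix $A$ with $A/N$ doubly stochastic we have $\sum A_{ij}\log(A_{ij}/Q^*_{ij})\ge0$. Therefore
\begin{equation}\label{vdw}
-\log L'(Z)\le\frac1N\sum_{i,j}A_{ij}\log\frac{A_{ij}}{Q_{ij}}\le\frac1N\sum_{i,j}\frac{(A_{ij}-Q_{ij})^2}{Q_{ij}} .
\end{equation}
If all $\delta_i$ vanish, take $A=Q$. Otherwise take
$$A_{ij}=(1-a_i)Q_{ij}+\delta_i^-c_j,\qquad a_i=\frac{\delta_i^+}{1+\delta_i},\qquad c_j=\frac{\sum_ia_iQ_{ij}}{\sum_i\delta_i^-}.$$
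Since $\sum\delta_i^+=\sum\delta_i^-$, the $c_j$ lie in $[0,\Lambda^2]$ and have average $1$. It follows that $A/N$ is doubly stochastic and $|A_{ij}-Q_{ij}|\le\Lambda^2|\delta_i|$. So \eqref{vdw} gives $-\log L'(Z)\le\Lambda^6\sum_i\delta_i^2$.

Finally, $|\E\delta_i|=|\int(f_i'/\bar f')(\bar f-\bar f')|\le\Lambda\vv$, and $\|\delta_i-\E\delta_i\|_4\le C\Lambda^2N^{-1/2}$ by \eqref{BK}. Hence $\|\sum_i\delta_i^2\|_2\le\sum_i\|\delta_i\|_4^2\le C\Lambda^4(1+N\vv^2)$.
\end{proof}

We now transfer these two lemmas to the interacting system.

\begin{prp}\label{shuffle}
For $t\in(0,1]$ and $x,y\in(\R^d)^N$,
\begin{align}
\Hel(S_t(x),S_t(y))&\le\e^{C/t}\big\{\sqrt N\|\hm(x)-\hm(y)\|_{-l}+|x-y|_N+\sqrt N|x-y|_N^2\big\},\label{S1}\\
\Ent(S_t(x)|S_t(y))&\le\e^{C/t}\big\{1+N\|\hm(x)-\hm(y)\|_{-l}^2\big\}.\label{S2}
\end{align}
\end{prp}

\begin{proof}
{\bf Step (i): a gradient estimate.} For $a\in(\R^d)^N$ define the distribution $\zeta_{x,a}(f)=\frac1N\sum_i\<a_i,\nabla f(x_i)\>$. We claim that for smooth symmetric $F$,
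\begin{equation}\label{grad}
|\nabla_aP^N_tF(x)|\le\e^{C/t}\big\{\sqrt N\|\zeta_{x,a}\|_{-l}+|a|_N\big\}\big(P^N_tF^2(x)\big)^{1/2}.
\end{equation}

Let ${\bf X}$ be the free system started at $x$. Put $\mu_s=\E[\hm({\bf X}_s)|B]$ and $\bar R=\EE(g(\mu_\cdot))$, which depends only on $B$. By conditional independence and \eqref{BK}, $\|g(\hm({\bf X}_s))-g(\mu_s)\|_{16}\le CN^{-1/2}$. The BDG and Gronwall inequalities, applied to the linear equations for the two densities, give
\begin{equation}\label{RbarR}
\|R-\bar R\|_8\le CN^{-1/2}.
\end{equation}
We split
\begin{equation}\label{split}
P^N_tF(x)=\E[\bar RF({\bf X}_t)]+\E[(R-\bar R)F({\bf X}_t)]
\end{equation}
and differentiate in the initial point, keeping the random variable $\bar R$ fixed.

For the first term, condition on $B$ and apply Lemma \ref{score} with $f_i=\Gamma_t(x_i,\cdot)$ and $h_i=\<a_i,\nabla_z\Gamma_t(x_i,\cdot)\>$. By Lemma \ref{heat}, $\|h_i\|_\infty\le\Lambda_t|a_i|$ and $\|\bar h\|_\infty\le C\Lambda_t\|\zeta_{x,a}\|_{-l}$. So the derivative of the first term is $\E[F({\bf X}_t)\bar RV]$, and
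$$\|\bar RV\|_4\le C\|\bar R\Lambda_t^4\|_4\big\{\sqrt N\|\zeta_{x,a}\|_{-l}+|a|_N\big\}\le\e^{C/t}\big\{\sqrt N\|\zeta_{x,a}\|_{-l}+|a|_N\big\}.$$

For the second term we use the usual Bismut argument in the private noises. Let $U^i_s=\nabla_aX^i_s$, so that $\|U^i_s\|_p\le C_p|a_i|$. Put
$$\eta^i_s=t^{-1}[\sigma^*(\sigma\sigma^*)^{-1}](X^i_s)U^i_s,\qquad I=\sum_i\int_0^t\<\eta^i_s,\d W^i_s\>.$$
Let $\mathcal D$ be the Malliavin derivative with respect to $(W^i)_{i\le N}$ in the adapted direction $\int_0^\cdot\eta_s\d s$. Then $\mathcal DX^i_s=\frac stU^i_s$, because both sides solve the same linear SDE. In particular $\mathcal DF({\bf X}_t)=\nabla_a[F({\bf X}_t)]$. Also $\mathcal D\bar R=0$. By integration by parts, the derivative of the second term of \eqref{split} is
$$\E\big[F({\bf X}_t)\{(R-\bar R)I+(\nabla_a-\mathcal D)R\}\big].$$
The BDG inequality gives $\|I\|_8\le C\sqrt{N/t}\,|a|_N$. The factor $\sqrt N$ is cancelled by \eqref{RbarR}, so that $\|(R-\bar R)I\|_4\le Ct^{-1/2}|a|_N$. Moreover,
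$$(\nabla_a-\mathcal D)R=R\int_0^t\big\<\dot g_s,\ \d B_s-g(\hm({\bf X}_s))\d s\big\>,$$
where $\dot g_s$ is the derivative of $g\circ\hm$ at ${\bf X}_s$ in the direction $(1-\frac st)U_s$. Since $|\dot g_s|\le C|U_s|_N$, this term has $L^4$-norm at most $C|a|_N$.

Altogether, $\nabla_aP^N_tF(x)=\E[F({\bf X}_t)\Xi]$ with $\|\Xi\|_4\le\e^{C/t}\{\sqrt N\|\zeta_{x,a}\|_{-l}+|a|_N\}$. Now \eqref{grad} follows from
$$\big(\E[F({\bf X}_t)\Xi]\big)^2\le\E[RF({\bf X}_t)^2]\,\E[R^{-1}\Xi^2]\le C\|\Xi\|_4^2\,P^N_tF^2(x).$$

{\bf Step (ii): proof of \eqref{S1}.} Let $a=y-x$ and $x^\theta=x+\theta a$ for $\theta\in[0,1]$. Taylor's formula and $H^l\subset C^2$ give
$$\|\zeta_{x^\theta,a}\|_{-l}\le\|\hm(x)-\hm(y)\|_{-l}+C|a|_N^2.$$
So along this segment the constant in \eqref{grad} is bounded by a number $A$ of the form of the right side of \eqref{S1}.

For smooth symmetric $F<1$ put $F_\theta=F/(1-\theta F)$. Then $\partial_\theta F_\theta=F_\theta^2$, and
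$$\frac{\d}{\d\theta}P^N_tF_\theta(x^\theta)\ge P^N_tF_\theta^2(x^\theta)-A\big(P^N_tF_\theta^2(x^\theta)\big)^{1/2}\ge-\frac{A^2}4 .$$
Integrating and writing $G=1-F$, we obtain
$$2-P^N_tG(x)-P^N_t(1/G)(y)\le A^2/4.$$
The supremum of the left side over smooth symmetric $G>0$ is $\Hel(S_t(x),S_t(y))^2$. This proves \eqref{S1}.

{\bf Step (iii): proof of \eqref{S2}.} Consider the pair formed by $(B_s)_{s\le t}$ and the randomly relabelled free system at time $t$, started at $x$. Let $\beta_x$ be its law under $\P$ and $\alpha_x$ its law under $R\P$. The second marginal of $\alpha_x$ is $S_t(x)$. The density $r_x=\d\alpha_x/\d\beta_x$ is a conditional expectation of $R$. Hence $\beta_x(r_x^2)+\beta_x(r_x^{-1})\le C$, and likewise for $y$. By Lemma \ref{div}(1) and the Cauchy-Schwarz inequality,
$$\Ent(S_t(x)|S_t(y))\le\Ent(\alpha_x|\alpha_y)\le2\Ent(\alpha_x|\beta_y)+C\le C+C\Big\|\log^+\frac{\d\beta_x}{\d\beta_y}\Big\|_{L^2(\beta_x)}.$$
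Given $B$, the last density is the ratio $\pi/\pi'$ of Lemma \ref{perm}, with $f_i=\Gamma_t(x_i,\cdot)$ and $f'_i=\Gamma_t(y_i,\cdot)$. Here $\|\bar f-\bar f'\|_\infty\le C\Lambda_t\|\hm(x)-\hm(y)\|_{-l}$. So the last norm is at most $C\|\Lambda_t^{12}\|_2\{1+N\|\hm(x)-\hm(y)\|^2_{-l}\}$, and Lemma \ref{heat} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{LH}}

\begin{proof}
The measure $S_t(y)$ is unchanged by relabelling $y$ and by integer translations of its components. We may therefore assume $|x-y|_N=\W_2(\hm(x),\hm(y))\le\sqrt d$. Let $t\in(0,1]$. With the coupling of Proposition \ref{couple}, the Markov property gives
$$S_{2t}(x)=\E_{\P_1}S_t({\bf X}_t),\qquad S_{2t}(y)=\E_{\P_2}S_t({\bf Y}_t).$$
By the chain rule for entropy, \eqref{S2} and Proposition \ref{couple},
\begin{equation}\label{diam}
\Ent(S_{2t}(x)|S_{2t}(y))\le\Ent(\P_1|\P_2)+\E_{\P_1}\Ent\big(S_t({\bf X}_t)|S_t({\bf Y}_t)\big)\le\e^{C/t}.
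\end{equation}
In the same way, the triangle inequality, convexity and \eqref{S1} give
\begin{align*}
\Hel(S_{2t}(x),S_{2t}(y))&\le\Hel(\P_1,\P_2)+\big\{\E_{\P_1}\Hel\big(S_t({\bf X}_t),S_t({\bf Y}_t)\big)^2\big\}^{1/2}\\
&\le\e^{C/t}\big\{|x-y|_N+\sqrt N|x-y|_N^2\big\}.
\end{align*}
The last estimate holds for all pairs of points. Apply it to $n$ equal pieces of the segment from $x$ to $y$, add, and let $n\to\infty$. The quadratic term disappears, and
\begin{equation}\label{Hel}
\Hel(S_{2t}(x),S_{2t}(y))\le\e^{C/t}|x-y|_N .
\end{equation}

By \eqref{diam}, Lemma \ref{div}(2) applies to $K=S_{2t}$. Together with \eqref{Hel} it yields
$$\Ent(S_{4t}(x)|S_{4t}(y))\le\e^{C/t}|x-y|_N^2.$$
This proves \eqref{main} for times in $(0,4]$. By \eqref{diam} and Lemma \ref{div}(2) again, there is $\kappa>0$, independent of $N$, such that
\begin{equation}\label{contr}
S_1\text{ contracts }\Ent\text{ and }\Hel^2\text{ by the factor }\e^{-\kappa}.
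\end{equation}
This extends \eqref{main} to all times. The equivalent form follows from the variational formula for entropy, see \cite[Theorem 1.4.2]{Wbook}.
\end{proof}

\begin{rem}
Let $\pi^N$ be the invariant probability measure of the elliptic diffusion \eqref{PS}. It is unique, hence exchangeable. Convexity and \eqref{main} give
$$\sup_{N\ge1}\ \sup_{x}\ \Ent\big(S^N_t(x)|\pi^N\big)\le C\e^{-\kappa t},\qquad t\ge1 .$$
So the unlabelled system mixes in total variation in a time bounded independently of $N$, whatever the interaction. In contrast, $N$ independent Brownian particles started at one point need a time of order $\log N$.
\end{rem}

\section{Applications}

\subsection{Propagation of chaos for the whole system}

On $(\T^d)^N$ the distance $\W_2$ is taken for the cost $\sum_i|x_i-y_i|^2$, as in \eqref{old2}.

\begin{thm}\label{POC}
Assume {\bf(A)}. There exist $C,\kappa>0$ such that for every $N\ge1$, every $\bar\mu_0\in\PP$, every exchangeable initial value ${\bf X}^N_0$ and every $t>0$,
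\begin{equation}\label{chaos}
\Ent\big(\L_{(X^{1,N}_t,\dots,X^{N,N}_t)}\,\big|\,\L_{(\bar X^1_t,\dots,\bar X^N_t)}\big)\le\frac CN+\frac{C\e^{C/t-\kappa t}}N\,\W_2\big(\L_{{\bf X}^N_0},\bar\mu_0^{\otimes N}\big)^2 .
\end{equation}
\end{thm}

\begin{proof}
Write $\Theta=\L_{{\bf X}^N_0}$, $M_t=\E\bar\mu_t^{\otimes N}$ and $w=N^{-1}\W_2(\Theta,M_0)^2$. By exchangeability, $\L_{{\bf X}^N_t}=\Theta S_t$. Theorem \ref{LH} and convexity give
\begin{equation}\label{P1}
\Ent(\Theta S_t|M_0S_t)\le C\e^{C/t-\kappa t}w .
\end{equation}

{\bf Step (i): bounded times.} Let $s\ge0$, $r\in(0,1]$, and put $\gamma_u=g(\hm(\bar X^1_u,\dots,\bar X^N_u))-g(\bar\mu_u)$. This process is bounded. Since the $\bar X^i_u$ are conditionally i.i.d.\ with law $\bar\mu_u$, \eqref{BK} gives $\|\gamma_u\|_4\le CN^{-1/2}$ for all $u$. Let $\d Q_u=Q_u\<\gamma_u,\d B_u\>$ with $Q_s=1$. Under $Q_{s+r}\P$, the vector $(\bar X^i)_{i\le N}$ has law $M_s$ at time $s$ and solves \eqref{PS} on $[s,s+r]$. Therefore
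\begin{equation}\label{P2}
\chi^2(M_sS_r|M_{s+r})\le\E(Q_{s+r}-1)^2=\int_s^{s+r}\E\big[Q_u^2|\gamma_u|^2\big]\d u\le\frac CN .
\end{equation}
For $t\le1$, the estimate \eqref{chaos} follows from \eqref{P1}, \eqref{P2} with $s=0$, and Lemma \ref{div}(1).

{\bf Step (ii): large times.} Let $e_s=\Hel(M_0S_s,M_s)$. By \eqref{P2}, $e_s\le CN^{-1/2}$ for $s\le1$. By \eqref{contr} and \eqref{P2}, $e_{s+1}\le\e^{-\kappa/2}e_s+CN^{-1/2}$. Hence $e_s\le CN^{-1/2}$ for all $s$. With \eqref{P1} we obtain
$$\Hel(\Theta S_s,M_s)^2\le C\e^{-\kappa s}w+\frac CN,\qquad s\ge\tfrac12 .$$
Let $t\ge1$ and $s=t-\frac12$. We use Lemma \ref{div}(1) with \eqref{P2}, and then Lemma \ref{div}(2) with $K=S_{1/2}$:
$$\Ent(\Theta S_t|M_t)\le2\Ent(\Theta S_sS_{1/2}|M_sS_{1/2})+\frac CN\le C\,\Hel(\Theta S_s,M_s)^2+\frac CN .$$
This proves \eqref{chaos}.
\end{proof}

\begin{rem}
(1) For i.i.d.\ initial values with law $\bar\mu_0$, Pinsker's inequality gives
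$$\sup_{t\ge0}\big\|\L_{{\bf X}^N_t}-\E\bar\mu_t^{\otimes N}\big\|_{TV}\le CN^{-1/2}.$$
If ${\bf X}^N_0$ is a random relabelling of a deterministic configuration $x^N$ with $\hm(x^N)\to\bar\mu_0$, then
$$w\le\E\W_2\big(\hm(x^N),\hm(\bar X^1_0,\dots,\bar X^N_0)\big)^2\to0.$$
So the entropy in \eqref{chaos} tends to zero uniformly in $t\ge t_0$, for any $t_0>0$, although it may be infinite at time zero.

(2) Unlike \eqref{old2}, the estimate \eqref{chaos} concerns unconditional laws, and this is necessary. Take $b=0$, $\sigma=I$, the Fourier noise described after {\bf(A)}, and $\Theta=\nu^{\otimes N}$ with $\nu\ne\bar\mu_0$. The expected conditional entropy is then $N\,\E\Ent(\nu\Gamma_t|\bar\mu_0\Gamma_t)$. This is a positive multiple of $N$, because $\E\Gamma_t$ is a heat kernel. The right side of \eqref{chaos} stays bounded.
\end{rem}

\subsection{The conditional distribution and optimality of the constant}

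Let $\Pi_t(\mu)$ be the law on $\PP$ of the random measure $\bar\mu_t$ in \eqref{MV} when $\bar\mu_0=\mu$. The log-Harnack inequalities of \cite{H} concern functions of one particle. Letting $N\to\infty$ in Theorem \ref{LH} gives one for arbitrary functions of the conditional distribution.

\begin{thm}\label{limit}
Assume {\bf(A)}.

{\rm(1)} For all $\mu,\nu\in\PP$ and $t>0$,
$$\Ent(\Pi_t(\mu)|\Pi_t(\nu))\le C\e^{C/t-\kappa t}\,\W_2(\mu,\nu)^2 .$$

{\rm(2)} Let $c_*(t)$ be the smallest constant which can replace $C\e^{C/t-\kappa t}$ in \eqref{main} for all $N,x,y$. Then $\e^{c/t}\le c_*(t)\le\e^{C/t}$ for small $t$.
\end{thm}

\begin{proof}
(1) Choose configurations with $\hm(x^N)\to\mu$ and $\hm(y^N)\to\nu$. By part (1) of the preceding remark and the conditional law of large numbers, the laws of the two empirical measures at time $t$ converge weakly to $\Pi_t(\mu)$ and $\Pi_t(\nu)$. Since entropy is jointly lower semicontinuous,
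\begin{equation}\label{lim}
\Ent(\Pi_t(\mu)|\Pi_t(\nu))\le c_*(t)\W_2(\mu,\nu)^2 .
\end{equation}
Theorem \ref{LH} now gives (1) and the upper bound in (2).

(2) The coefficients are bounded, so $\P(|\bar X^1_t-\bar X^1_0|\ge\frac14\,|\,\bar X^1_0)\le C\e^{-2c/t}$ for $t\le1$. Let $z=(\frac12,0,\dots,0)$ and let $O$ be the open ball of radius $\frac14$ around $z$. Take
$$a=\e^{-c/t},\qquad\mu=\delta_0,\qquad\nu=(1-a)\delta_0+a\delta_z .$$
If $\bar\mu_0=\mu$, then $\E\bar\mu_t(O)\le Ca^2$, and so $\P(\bar\mu_t(O)\ge a/2)\le2Ca$. If $\bar\mu_0=\nu$, then $\bar\mu_t(O)\ge a\,\P(\bar X^1_t\in O\,|\,B,\bar X^1_0=z)$, and so $\P(\bar\mu_t(O)\ge a/2)\ge1-2Ca^2$. By Pinsker's inequality, the left side of \eqref{lim} is at least $1$ for small $t$. Since $\W_2(\mu,\nu)^2=a/4$, we obtain $c_*(t)\ge\e^{c/t}$.
\end{proof}

\begin{rem}
The torus cannot simply be replaced by $\R^d$. For bounded Lipschitz coefficients on $\R^d$ we have $\E[|\bar X^1_t-\bar X^1_0|^4|B]<\infty$ a.s. Hence, almost surely, $\bar\mu_t$ has a finite fourth moment if and only if $\bar\mu_0$ has. So $\Pi_t(\mu)$ and $\Pi_t(\nu)$ can be mutually singular while $\W_2(\mu,\nu)$ is arbitrarily small, and \eqref{main} cannot hold with a constant independent of $N$. We do not know whether Theorem \ref{LH} remains true for distribution dependent diffusion coefficients, or for a finite-dimensional common noise under a bracket condition.
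\end{rem}

\end{document}
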